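\documentclass[11pt,letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}

\title{Unequal Message Protection: Third-Order Tradeoffs for Every Discrete Memoryless Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An unequal message protection (UMP) code has $m$ message classes, each with its own error probability. For every discrete memoryless channel of positive capacity, we determine the achievable class sizes at block length $n$ up to a constant factor. The constant is uniform in $m$ and in error probabilities bounded away from zero and one, and the result holds for both average and maximum error. This closes the $\frac12\log n$ gap in the fixed error theorem of Shkel, Tan and Draper and removes its hypothesis of positive dispersion. On nonsingular channels such as the binary symmetric channel, all classes share a single budget. On the binary erasure channel, only classes with nearly equal error probabilities compete, which corrects an earlier converse. For $m=1$ we obtain the logarithm of the largest code size up to $O(1)$ for every such channel and every fixed error probability. The coefficient of $\log n$ is $0$, $\frac14$, $\frac13$ or $\frac12$, and each value occurs. The value $\frac14$ occurs with positive dispersion, which answers a question of Altu\u{g} and Wagner.
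\end{abstract}

\section{Introduction}

We study communication over a noisy channel when the messages fall into classes with different reliability requirements. Shkel, Tan and Draper~\cite{STD} call codes for this task unequal message protection (UMP) codes. The basic question is how large the classes can be at the same time.

\begin{definition}[UMP code]
Let $W$ be a channel from $\mathsf A$ to $\mathsf B$. An $((M_i)_{i=1}^m,(\epsilon_i)_{i=1}^m)$-UMP code consists of disjoint sets $\calM_1,\dots,\calM_m$ of sizes $M_1,\dots,M_m$, an encoder from their union to $\mathsf A$, and a decoder from $\mathsf B$ to their union. For each $i$, the error probability averaged over $\calM_i$ must be at most $\epsilon_i$. If every message of $\calM_i$ has error probability at most $\epsilon_i$, we add the words ``maximum probability of error''. A code with $m=1$ is called homogeneous.
\end{definition}

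The main asymptotic theorem of~\cite{STD} answers the question up to a factor of $\sqrt n$, for discrete memoryless channels (DMCs) of positive dispersion. We answer it up to a constant factor for every DMC of positive capacity.

Section~\ref{sec:overview} reviews earlier work and summarizes the results. Section~\ref{sec:finite} gives the finite block length bounds that we use. Section~\ref{sec:types} sorts channels into five types and gives examples. Section~\ref{sec:asymptotic} states the main theorem and its consequences, and Section~\ref{sec:conclusion} lists what remains open. The longer proofs are in the appendices.

\subsection{Additional Definitions and Notation}

Logarithms are natural. The standard Gaussian tail function is $Q$, and $t=t(\epsilon)=Q^{-1}(\epsilon)$. We fix a DMC $W$ from $\calA$ to $\calB$ with capacity $C>0$, and a number $\epsilon_0\in(0,\frac12)$. All target error probabilities lie in $[\epsilon_0,1-\epsilon_0]$.

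The constants in $O(\cdot)$, $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $W$ and $\epsilon_0$. So does $c$, a large constant that may change from line to line. The block length $n$ is assumed large in terms of $W$ and $\epsilon_0$. We write $\bbP_x$ and $\bbE_x$ when the channel input is $x$. The number of occurrences of a letter $a$ in a word $x$ is $n_a(x)$.

\subsection{Information Theoretic Quantities}

We discard output letters that cannot occur. The capacity-achieving output distribution $q^*$ is then unique and positive. For $W(b|a)>0$ put
\[
\imath(a,b)=\log\frac{W(b|a)}{q^*(b)},
\]
and let $D_a$ and $V_a$ be the mean and variance of $\imath(a,Y)$ under $\bbP_a$. For words, $\imath(x,y)=\sum_j\imath(x_j,y_j)$.

Let $\calA_C=\{a:D_a=C\}$. By~\cite[Thm.~4.5.1]{Gallager}, $D_a\le C$ for all $a$, and the set of capacity-achieving input distributions is the polytope
\[
\Pi=\{P:\ \supp P\subset\calA_C,\ PW=q^*\}.
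\]
Put $V(P)=\sum_aP(a)V_a$, and let $V_{\min}$ and $V_{\max}$ be its extreme values on $\Pi$.

We call $\{\epsilon\le\frac12\}$ the \emph{low side} and $\{\epsilon>\frac12\}$ the \emph{high side}. We set $V_\epsilon=V_{\min}$ on the low side and $V_\epsilon=V_{\max}$ on the high side. The channel is \emph{exotic}~\cite{PPV} if $V_{\max}=0$ but $V_a>0$ for some $a\in\calA_C$.

\section{Problem Overview}\label{sec:overview}

\subsection{Prior Work}

Message classes cause no loss in error exponents when their number is subexponential~\cite{Csiszar,BNZ}, and no loss in dispersion when it is polynomial~\cite{WIK}. The loss was identified in~\cite[Thm.~19]{STD}. If $V_{\min}>0$, then for every probability vector $(\Lambda_i)$ there are UMP codes with
\begin{equation}\label{eq:oldach}
\log M_i\ge nC-\sqrt{nV_{\epsilon_i}}\,Q^{-1}(\epsilon_i)+\log\Lambda_i-O(1),
\end{equation}
and every UMP code satisfies, for some probability vector $(\Lambda_i)$,
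\begin{equation}\label{eq:oldconv}
\log M_i\le nC-\sqrt{nV_{\epsilon_i}}\,Q^{-1}(\epsilon_i)+\tfrac12\log n+\log\Lambda_i+O(1).
\end{equation}
The gap is attributed there to the lack of a random coding union (RCU) bound that holds for all classes at once. The later work that we know of concerns distance bounds and practical constructions~\cite{Yao,Sauter,Lu}.

The third-order term has not been fully known even for $m=1$. Strassen's expansion~\cite{Strassen,PPV} leaves a remainder of order $\log n$. When $V_\epsilon>0$, Tomamichel and Tan~\cite{TT} bounded the remainder above by $\frac12\log n+O(1)$. Polyanskiy~\cite[Cor.~54]{Pthesis} proved the matching lower bound when a dispersion-achieving input has positive reverse dispersion. Under regularity assumptions, Moulin~\cite{Moulin} also bounded the constant term in that case.

Altu\u{g} and Wagner~\cite{AW1,AW2} showed that the remainder is $O(1)$ for symmetric singular channels. For asymmetric singular channels they proved this only for constant composition codes, and they posed the removal of that restriction as a problem. They also noted that it was unknown whether $0$ and $\frac12\log n$ are the only possible third-order terms.

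For exotic channels, the known upper bounds are $nC+\frac12\log n+O(1)$ at $\epsilon=\frac12$~\cite{TT} and $nC+O(n^{1/3})$ for $\epsilon>\frac12$~\cite[Thm.~48]{PPV}.

\subsection{Main Results}

We attach to each error probability $\epsilon_i$ an explicit level $\gamma_i$ and width $\sigma_i$. When the dispersion is positive, $\gamma_i=nC-\sqrt{nV_{\epsilon_i}}Q^{-1}(\epsilon_i)$. In that case Theorem~\ref{thm:main} says that the condition
\[
\sum_{i:\ [\gamma_i-\sigma_i,\gamma_i+\sigma_i]\subset I}M_ie^{-\gamma_i}\lesssim|I|\qquad\text{for every interval } I
\]
is necessary and sufficient for a UMP code to exist, up to the value of the constant. The theorem gives a similar condition when the dispersion is zero. It has three consequences.
\begin{itemize}
\item If $\sigma_i=\sqrt n$ for all $i$, as for every channel with positive entries, then~\eqref{eq:oldconv} is achievable (Corollary~\ref{cor:simplex}).
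\item On singular channels $\sigma_i=1$. If the dispersion is positive, classes whose error probabilities differ by much more than $n^{-1/2}$ do not compete (Corollary~\ref{cor:singular}).
\item The largest homogeneous code has size $\asymp\sigma e^\gamma$. This settles the homogeneous cases left open above (Corollary~\ref{cor:hom}).
\end{itemize}

\subsection{On the Proofs}

For achievability we decode by biased information densities, as in the expected error bound~\cite[Thm.~6]{STD}. We estimate pairwise errors under the reverse channel, as in~\cite[Sec.~3.4.5]{Pthesis}. Perturbing the input distribution by $O(n^{-1/2})$ was used in~\cite{Moulin} to improve the constant term; here it changes the $\log n$ term. The additional ingredients are biases that depend on the output, and an expurgation that works for all classes at once.

The converse uses the symbol-wise relaxation of the meta-converse and a mixture of output distributions, following~\cite{TT}. Our mixture has only $|\calB|$ components. We localize it with a weight, in the spirit of the non-product output distributions of~\cite{Psaddle,AW1}.

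\section{Finite Block Length Bounds}\label{sec:finite}

In this section $W$ is a channel between finite sets $\mathsf A$ and $\mathsf B$, used once.

\subsection{Achievability Bounds}

The following bound is of RCU type and holds for every message. Messages are grouped into blocks. In the application, a class will consist of one or more blocks.

\begin{theorem}[UMP Achievability Bound]\label{thm:ach}
For each block $\ell$ in a finite set, let $P_\ell$ be a distribution on $\mathsf A$, let $N_\ell$ be a positive integer, and let $S_\ell:\mathsf A\times\mathsf B\to[-\infty,\infty)$ be a score. Suppose that $\lambda,\beta>0$ and $a_\ell\in(0,1]$ satisfy
\begin{align}
\sum_\ell2N_\ell\,P_\ell[S_\ell(X,y)\ge u]&\le\lambda e^{-u}&&\text{for all } y\in\mathsf B,\ u>0,\label{eq:a1}\\
\lambda\,\bbE_x\big[e^{-S_\ell(x,Y)};\,S_\ell(x,Y)>0\big]&\le a_\ell&&\text{for all } \ell,\ x\in\supp P_\ell,\label{eq:a2}\\
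(P_\ell W)[S_{\ell'}(x',Y)>0]&\le\beta&&\text{for all } \ell,\ell',\ x'\in\supp P_{\ell'},\label{eq:a3}\\
\sum_\ell2(N_\ell^{-1}+\beta)\,a_\ell^{-2}&<1.\label{eq:a4}
\end{align}
Then there is a code with $N_\ell$ messages in block $\ell$, with codewords in $\supp P_\ell$, such that a message of block $\ell$ with codeword $x$ has error probability at most
\[
\bbP_x[S_\ell(x,Y)\le0]+4a_\ell.
\]
\end{theorem}
The proof is in Appendix~\ref{app:finite}.

\subsection{Converse Bounds}

The next statement is a standard relaxation of the UMP meta-converse~\cite[Thm.~8]{STD}; compare~\cite[Prop.~6]{TT}.

\begin{proposition}\label{prop:conv}
Fix a UMP code, a set $\mathcal I$ of classes, and a nonnegative measure $q$ on $\mathsf B$. Suppose that real numbers $g_i$ and $p_i>0$ satisfy
\[
\bbP_x[W(Y|x)>e^{g_i}q(Y)]\le1-\epsilon_i-p_i\qquad\text{for all } i\in\mathcal I,\ x\in\mathsf A.
\]
Then $\sum_{i\in\mathcal I}p_iM_ie^{-g_i}\le q(\mathsf B)$.
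\end{proposition}
\begin{proof}
A message of class $i$ with decoding set $\mathcal D$ is decoded correctly with probability at most $1-\epsilon_i-p_i+e^{g_i}q(\mathcal D)$. Averaging over the class gives $p_iM_ie^{-g_i}\le q(\mathcal D_i)$, where $\mathcal D_i$ is the union of its decoding sets. The sets $\mathcal D_i$ are disjoint.
\end{proof}

\section{Channel Types and Erasure Examples}\label{sec:types}

\subsection{The Five Types}

Fix a side. Among the $P\in\Pi$ with $V(P)=V_\epsilon$, choose one, $P^*$, whose support $\calS$ contains the supports of all the others. This is possible by convexity. Call $\calS$ \emph{singular} if $W(b|a)=W(b|a')$ whenever $a,a'\in\calS$ and both entries are positive.

Suppose that $\calS$ is singular. Let $\varphi(b)$ be the common value of $\imath(a,b)$ over those $a\in\calS$ with $W(b|a)>0$. Such an $a$ exists because $P^*W=q^*$. For any $a\in\calA$ and any $b$ with $W(b|a)>0$, define
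\[
\delta(a,b)=\imath(a,b)-\varphi(b),\qquad d_a=\bbE_a[\delta(a,Y)].
\]
We call $d_a$ the \emph{drift} of $a$. The letter $a$ is \emph{flat} if $\delta(a,Y)=0$ almost surely under $\bbP_a$. All letters of $\calS$ are flat.

\begin{definition}[Type of a side]\label{def:type}
A side has type I if $\calS$ is not singular. Otherwise its type is the first of the following that applies.
\begin{itemize}
\item Type II: some letter of $\calA_C$ has nonzero drift.
\item Type III: some distribution in $\Pi$ uses a letter that is not flat.
\item Type IV: some letter of $\calA_C$ is not flat.
\item Type V: all letters of $\calA_C$ are flat.
\end{itemize}
\end{definition}

If $V_\epsilon=0$, then $\calS$ is singular and $\varphi\equiv C$. The letters of $\calA_C$ then have zero drift, and such a letter is flat exactly when $V_a=0$. In this case type III means $V_{\max}>0$, so it occurs only on the low side, and type IV means that $W$ is exotic.

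The following informal picture explains the definition. A codeword made of flat letters has information density $\sum_j\varphi(y_j)$. Class $i$ therefore needs the decoder's preference only on outputs where this sum is near $\gamma_i$. Any letter of $\calA_C$ can be used about $\sqrt n$ times at a bounded cost in $\log M_i$. If the letter is not flat, this widens the usable range of outputs to $n^{1/4}$. If it has drift, varying its frequency from codeword to codeword widens the range to $\sqrt n$.

\subsection{Examples}\label{sec:examples}

A channel with positive entries has type I on both sides, because a singular $\calS$ would force $C=0$. A channel that is singular in the sense of~\cite{AW1}, such as the binary erasure channel (BEC), has type V on both sides.

Next consider
\begin{equation}\label{eq:example}
\frac14\begin{pmatrix}2&0&1&1\\0&2&1&1\\1&1&2&0\\1&1&0&2\end{pmatrix}.
\end{equation}
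The channels formed by the first two, three and four rows all have uniform $q^*$, with $D_a=\frac12\log2$ and $V_a=\frac14\log^22$ for every row.
\begin{itemize}
\item With two rows, the channel is a BEC whose erasure symbol is split in two. It has type V.
\item With three rows, the last column forces $\Pi=\{(\frac12,\frac12,0)\}$, and $\varphi=(\log2,\log2,0,0)$. The third letter is not flat and has zero drift. The type is IV.
\item With four rows, the type is I.
\end{itemize}

For type II, take the quaternary erasure channel with erasure probability $\frac12$ and add a fifth input that is always erased. The new letter has $D_a=\log2=C$ and drift $\log2$, and no distribution in $\Pi$ uses it.

For an exotic channel, take eight outputs and three rows: the uniform distribution on the first four outputs, the uniform distribution on the last four, and $(\frac12,\frac18,\frac18,\frac18,\frac18,0,0,0)$.

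\section{Asymptotic Theorems}\label{sec:asymptotic}

For an exotic channel define $G>0$ by
\begin{equation}\label{eq:G}
G^2=\min\Big\{\sum_bq^*(b)f(b)^2:\ \sum_bq^*(b)f(b)=0,\ \ \bbE_a[f(Y)]\ge V_a\text{ for all } a\in\calA_C\Big\}.
\end{equation}
Lemma~\ref{lem:dual} shows that this is well defined. The \emph{level} of an error probability $\epsilon$ is
\[
\gamma=\begin{cases}nC+\frac32G^2n\theta^2&\text{if $W$ is exotic and $\epsilon>\frac12$},\\[2pt] nC-\sqrt{nV_\epsilon}\,t&\text{otherwise},\end{cases}
\]
where $\theta=\big(|t|/(2G\sqrt n)\big)^{2/3}$ in the first case and $\theta=0$ in the second. The \emph{width} $\sigma$ of $\epsilon$ is given by the type of its side, with $1/0=\infty$:
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|ccc}
Type&$V_\epsilon>0$&$V_\epsilon=0$, $\epsilon\le\frac12$&$V_\epsilon=0$, $\epsilon>\frac12$\\\hline
I, II&$\sqrt n$&--&--\\
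III&$\big(n/(1+\sqrt n|t|)\big)^{1/2}$&$\min\{\sqrt n,1/t\}$&--\\
IV&$n^{1/4}$&$\min\{n^{1/4},1/t\}$&$(\sqrt n+n\theta)^{1/2}$\\
V&$1$&$1$&$1$
\end{tabular}
\end{center}

Given classes $(M_i,\epsilon_i)$, write $\gamma_i,\sigma_i,\theta_i$ for the values at $\epsilon_i$. Put $\mu_i=M_ie^{-\gamma_i}$, and call $I_i=[\gamma_i-\sigma_i,\gamma_i+\sigma_i]$ the \emph{window} of class $i$.

\begin{definition}[Load]
The load of a side is
\[
\sup_I\ \frac1{|I|}\sum_{i:\ I_i\subset I}\mu_i\quad\text{if } V_\epsilon>0,\qquad\qquad
\max_{J\ge0}\sum_{i:\ \lfloor\sqrt n\theta_i\rfloor=J}\frac{\mu_i}{\sigma_i}\quad\text{if } V_\epsilon=0.
\]
The sums run over the classes of that side, and $I$ runs over bounded intervals of positive length. The load $L$ is the sum of the loads of the two sides.
\end{definition}

\begin{theorem}[Fixed Error UMP Asymptotics]\label{thm:main}
Let $W$ be a DMC with $C>0$, and let $\epsilon_0\in(0,\frac12)$. There are constants $c_1,c_2,n_0>0$ such that the following holds for all $n\ge n_0$, all $m$, all positive integers $M_1,\dots,M_m$ and all $\epsilon_1,\dots,\epsilon_m\in[\epsilon_0,1-\epsilon_0]$.
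\begin{enumerate}
\item If $L\le c_1$, there is an $((M_i)_{i=1}^m,(\epsilon_i)_{i=1}^m)$-UMP code (maximum probability of error) for $W^n$.
\item If there is an $((M_i)_{i=1}^m,(\epsilon_i)_{i=1}^m)$-UMP code for $W^n$, then $L\le c_2$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:main}. Since $L$ is homogeneous of degree one in the class sizes, the theorem determines every $\log M_i$ to within an additive constant.

\begin{corollary}[One Shared Budget]\label{cor:simplex}
Suppose that each side has type I or II. For every probability vector $(\Lambda_i)$, the sizes
\[
M_i=\big\lfloor c^{-1}\Lambda_i\sqrt n\,e^{\gamma_i}\big\rfloor
\]
are achievable under maximum probability of error, with empty classes omitted. Conversely, every UMP code has $M_i\le c\Lambda_i\sqrt n\,e^{\gamma_i}$ for some probability vector $(\Lambda_i)$.
\end{corollary}
\begin{proof}
The windows have length $2\sqrt n$ and lie in one interval of length $O(\sqrt n)$. Hence $L\asymp n^{-1/2}\sum_i\mu_i$.
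\end{proof}

\begin{corollary}[Singular Channels]\label{cor:singular}
Suppose that $W$ has type V and positive dispersion. Then Theorem~\ref{thm:main} holds with $L$ replaced by $\sup_u\sum_{i:\,\gamma_i\in[u,u+1]}\mu_i$.
\end{corollary}
\begin{proof}
All widths equal $1$, so this quantity is $\asymp L$.
\end{proof}

\begin{remark}
The May 2014 version of~\cite{STD} asserts that the term $\frac12\log n$ in~\eqref{eq:oldconv} can be dropped for symmetric singular channels; see its Section~II-B and the converse proof of its Theorem~19. That would give $\sum_i\mu_i=O(1)$, which is false when $m$ grows.

To see this, take a BEC and $m=\lfloor\sqrt n\rfloor$. Let $\epsilon_i=(1+u_i)/4$, where $(u_i)$ is the binary van der Corput sequence, whose first $m$ terms are at least $1/(2m)$ apart. Each unit interval then contains $O(1)$ levels. By Corollary~\ref{cor:singular}, the sizes $M_i=\lfloor c^{-1}e^{\gamma_i}\rfloor$ are achievable simultaneously, and $\sum_i\mu_i\asymp\sqrt n$. The argument in~\cite{STD} needs one output distribution for all classes, whereas the one it takes from~\cite{AW1} depends on the rate.
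\end{remark}

Let $M^*(n,\epsilon)$ be the largest size of a homogeneous code, under either error criterion.

\begin{corollary}[Homogeneous Codes]\label{cor:hom}
For every DMC with $C>0$ and every fixed $\epsilon\in(0,1)$,
\[
\log M^*(n,\epsilon)=nC-\sqrt{nV_\epsilon}\,Q^{-1}(\epsilon)+\kappa\log n+O(1),
\]
except when $W$ is exotic and $\epsilon>\frac12$. Here $\kappa$ is given by the following table.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|ccc}
Type&$\epsilon\ne\frac12$, $V_\epsilon>0$&$\epsilon\ne\frac12$, $V_\epsilon=0$&$\epsilon=\frac12$\\\hline
I, II&$1/2$&--&$1/2$\\
III&$1/4$&$0$&$1/2$\\
IV&$1/4$&$0$&$1/4$\\
V&$0$&$0$&$0$
\end{tabular}
\end{center}
If $W$ is exotic and $\epsilon>\frac12$, then
\[
\log M^*(n,\epsilon)=nC+\frac32\Big(\frac{G\,Q^{-1}(\epsilon)^2}{4}\Big)^{2/3}n^{1/3}+\frac13\log n+O(1).
\]
\end{corollary}
\begin{proof}
For $m=1$ we have $L\asymp M_1e^{-\gamma}/\sigma$. Thus $\log M^*(n,\epsilon)=\gamma+\log\sigma+O(1)$.
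\end{proof}

In particular, the three channels in~\eqref{eq:example} have the same capacity and the same positive dispersion, but their third-order terms are $0$, $\frac14\log n$ and $\frac12\log n$. Every singular channel, symmetric or not, has $\kappa=0$ with no restriction on the code. The type II example has $\kappa=\frac12$, although its only capacity-achieving input has zero reverse dispersion.

\section{Concluding Remarks}\label{sec:conclusion}

The third-order behavior of UMP codes depends on all letters that meet the capacity condition $D_a=C$, including letters that no capacity-achieving distribution uses. These letters fix the width $\sigma$. The width in turn fixes both the size of the best homogeneous code and, under positive dispersion, the range over which classes compete.

Two problems remain. First, we do not determine the constant term. Theorem~\ref{thm:main} therefore does not give the exact tradeoff among a bounded number of classes. To our knowledge the constant is unknown even for $m=1$ on the binary symmetric channel; see~\cite{Moulin} for bounds. Second, our constants depend on $\epsilon_0$, so the theorem does not cover classes whose error probabilities tend to zero.

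\appendices

\section{Proofs for Finite Block Length Bounds}\label{app:finite}

We use the Efron--Stein inequality in the following form~\cite[Thm.~3.1]{BLM}. If $H$ is a function of independent variables $X_l$, and $H_l$ is any function of these variables other than $X_l$, then $\Var H\le\sum_l\bbE(H-H_l)^2$.

\begin{proof}[Proof of Theorem~\ref{thm:ach}]
Draw $2N_\ell$ codewords from $P_\ell$ for each block, all independently. Each codeword is scored with the score of its block, and the decoder outputs a codeword of largest score. For codewords $X_k$ and $X_l$ with $k\ne l$, put
\[
p_{kl}=\bbP_{X_k}[S(X_l,Y)\ge S(X_k,Y)>0],\qquad h_k=\min\Big\{1,\sum_{l\ne k}p_{kl}\Big\}.
\]
The error probability of $X_k$ is at most $\bbP_{X_k}[S(X_k,Y)\le0]+h_k$. This remains true if other codewords are deleted.

Fix a block $\ell$, and write $N=N_\ell$ and $a=a_\ell$. Let $\bar p_l$ be the mean of $p_{kl}$ when $X_k\sim P_\ell$ is independent of $X_l$. By~\eqref{eq:a1} and~\eqref{eq:a2}, $\sum_l\bar p_l\le a$. So the average $H$ of $h_k$ over the block satisfies $\bbE H\le a$.

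Obtain $H_l$ from $H$ by deleting every term that involves $X_l$. Then
\[
0\le H-H_l\le\frac{\mathbf 1\{l\in\text{block }\ell\}}{2N}+R_l,\qquad R_l=\frac1{2N}\sum_{k\in\text{block }\ell,\ k\ne l}p_{kl}.
\]
Given $X_l$, the terms of $R_l$ are i.i.d.\ and lie in $[0,1]$. By~\eqref{eq:a3} their conditional mean is at most $\beta$. Hence $\bbE R_l^2\le\bar p_l\,(\frac1{2N}+\beta)$, and
\[
\Var H\le\frac1N+2a\Big(\frac1{2N}+\beta\Big)\le2\Big(\frac1N+\beta\Big).
\]
By Chebyshev's inequality and~\eqref{eq:a4}, some realization has $H\le2a_\ell$ in every block $\ell$. At least $N_\ell$ codewords of block $\ell$ then have $h_k\le4a_\ell$. Keep $N_\ell$ of them.
\end{proof}

\section{Utility Lemmas}

Let $Y_1,\dots,Y_n$ be independent, let $Z=\sum_jz_j(Y_j)$, and let $s^2=\Var Z$. Suppose that $|z_j(Y_j)-\bbE z_j(Y_j)|\le B$, where $2\le B=O(1)$. The Berry--Esseen theorem~\cite[Sec.~XVI.5]{Feller} gives, when $s>0$,
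\[
\sup_u\big|\bbP[Z>u]-Q((u-\bbE Z)/s)\big|\le6B/s.
\]
It follows that, for all $s\ge0$, all real $u$ and all $v\ge0$,
\begin{equation}\label{eq:anti}
\bbP[|Z-u|\le v]\lesssim\frac{1+v}{1+s}.
\end{equation}

We need these estimates when the threshold is perturbed by a random amount that depends on $Y$. Call $T\ge0$ \emph{$\tau$-controlled} if $T\le\sum_kT_k$, where
\begin{itemize}
\item there are at most $B$ terms $T_k\ge0$, and $\sum_k\bbE T_k\le\tau$;
\item each $T_k$ is a function of $(Y_j)_{j\in\mathcal J_k}$, for a set $\mathcal J_k$ with $\sum_{j\notin\mathcal J_k}\Var z_j(Y_j)\ge s^2/B-B^2$.
\end{itemize}
Constants are controlled. After enlarging $B$, sums of boundedly many controlled variables are controlled.

\begin{lemma}\label{lem:normal}
The following hold.
\begin{enumerate}
\item[(a)] If $U=\sum_ju_j(Y_j)$ and $r>0$, then $\log(1+|U|/r)$ is $\tau$-controlled with
\[
\tau=3\log\Big(1+\frac{|\bbE U|+\sqrt{\Var U}}r\Big).
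\]
\item[(b)] If $T$ is $\tau$-controlled, then $\bbP[|Z-u|\le T]\lesssim(1+\tau)/(1+s)$ for every $u$.
\item[(c)] If $T$ is $\tau$-controlled, $\epsilon\in[\epsilon_0,1-\epsilon_0]$, $t=Q^{-1}(\epsilon)$ and $h\ge c(1+\tau)$, then
\begin{align*}
\bbP[Z+T\ge\bbE Z-ts+h]&\le1-\epsilon-c^{-1}\min\{1,h/s\},\\
\bbP[Z-T\le\bbE Z-ts-h]&\le\epsilon-c^{-1}\min\{1,h/s\}.
\end{align*}
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Split the coordinates into two sets, each carrying at least $s^2/2-B^2$ of the variance of $Z$. Write $U=\bbE U+U_1+U_2$, where $U_1$ and $U_2$ are the centered sums over the two sets. Now use the subadditivity of $v\mapsto\log(1+v)$ and Jensen's inequality.

(b) The event implies $|Z-u|\le BT_k$ for some $k$. Condition on the coordinates in $\mathcal J_k$, apply~\eqref{eq:anti} to the sum over the other coordinates, and take expectations.

(c) Let $R$ be a large constant. If $h\ge Rs$, the first event implies $Z-\bbE Z\ge h/4$ or $T\ge h/2$. By the inequalities of Chebyshev and Markov, its probability is at most $16/R^2+2\tau/h\le\epsilon_0/2$, which suffices.

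If $h<Rs$, put $u=\bbE Z-ts+h$. By (b) and the Berry--Esseen theorem, the probability is at most
\[
\bbP[Z>u]+\bbP[|Z-u|\le T]\le Q(-t+h/s)+O\big((1+\tau)/s\big).
\]
Since $1-\epsilon-Q(-t+h/s)\gtrsim h/s$ for $h<Rs$, the first bound follows when $c$ is large. The second is the first applied to $-Z$ and $1-\epsilon$.
\end{proof}

\begin{lemma}\label{lem:dual}
Let $W$ be exotic. The minimum in~\eqref{eq:G} is attained by some $f$, and $G>0$. There are a distribution $P'$ on $\calA_C$ and a number $u_0>0$ such that
\[
P'W=q^*(1+f/u_0),\qquad u_0V(P')=G^2,
\]
and $\bbE_a[f(Y)]=V_a$ for all $a\in\calS\cup\supp P'$.
\end{lemma}
\begin{proof}
The linear program that maximizes $V(P)$ over nonnegative vectors $P$ on $\calA_C$ with $PW=q^*$ has value $V_{\max}=0$. Its dual minimizes $\sum_bq^*(b)f(b)$ subject to $\bbE_a[f(Y)]\ge V_a$ on $\calA_C$. So the constraints in~\eqref{eq:G} are feasible and the minimum is attained. The minimizer is nonzero because some $a\in\calA_C$ has $V_a>0$.

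The Karush--Kuhn--Tucker conditions give
\[
q^*(b)f(b)=\sum_{a\in\calA_C}u_aW(b|a)-u_0q^*(b),
\]
where $u_a\ge0$, and $u_a>0$ only if $\bbE_a[f(Y)]=V_a$. Summing over $b$ gives $u_0=\sum_au_a$, and this is positive because $f\ne0$. Put $P'(a)=u_a/u_0$. Multiplying by $f(b)$ and summing gives $G^2=u_0V(P')$.

Finally, the numbers $\bbE_a[f(Y)]$ with $a\in\calS$ are nonnegative and have $P^*$-average zero. So they vanish, as do the corresponding $V_a$.
\end{proof}

We also use the following fact. If $g$ is a function on $\calB$ with $|g|\lesssim\vartheta$, then under $\bbP_a$
\begin{equation}\label{eq:varpert}
\Var[\imath(a,Y)-g(Y)]=(1+O(\vartheta))V_a+O(\vartheta^2).
\end{equation}
Indeed, the covariance term is $O(\vartheta\sqrt{V_a})$, and $\sqrt{V_a}\lesssim V_a$ because $\calA$ is finite.

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

When $\calS$ is singular we write $\varphi(y)=\sum_j\varphi(y_j)$. For a fixed input word $x$ we write $\Delta=\sum_j\delta(x_j,Y_j)$, so that $\imath(x,Y)=\varphi(Y)+\Delta$.

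\subsection{Achievability}

\emph{Step 1: Reductions.} Merge all classes that share the same side and the same values of $\lfloor\gamma_i\rfloor$, $\lfloor\log\sigma_i\rfloor$ and $\lfloor\sqrt n\theta_i\rfloor$. Give the merged class the smallest of their error probabilities. A maximum error code for the merged classes serves the original ones.

Merging multiplies $L$ by at most a constant. For $V_\epsilon=0$ this is immediate. For $V_\epsilon>0$, if a merged window lies in $I$, then the original windows lie in a concentric interval of length $O(|I|)$.

At most $n$ classes remain. Enlarge each to size at least $e^{nC/2}$, which adds $o(1)$ to $L$. It suffices to treat class systems of this form.

\emph{Step 2: Blocks and scores.} Each class consists of one block, except in type II, where it is divided among $\lceil n^{1/4}\rceil$ blocks. A block inherits $\epsilon,t,\gamma,\sigma,\theta$ from its class. It has an input distribution
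\[
P=(1-\eta)P^*+\eta P',\qquad0\le\eta\le\tfrac12,
\]
and a weight $w:\calB^n\to(0,1]$, both specified in Steps 4 and 5. In all cases:
\begin{itemize}
\item $P'$ is supported on $\calA_C$ and is chosen from a fixed finite list;
\item if $\eta>0$, then $P'$ uses a letter that is not flat;
\item $q=PW$ satisfies $q(b)=q^*(b)(1+O(n^{-1/3}))$.
\end{itemize}
Put $\rho=\sqrt n$ in type I and $\rho=\sqrt{n\eta}$ in the other types.

The codeword distribution of the block is $P^n$ conditioned on
\[
\calG=\big\{x:\ |n_a(x)-nP(a)|\le\sqrt{2|\calA|\,nP(a)}\ \text{ for all } a\big\}.
\]
By Chebyshev's inequality, $P^n(\calG)\ge\frac12$. Let $\calT$ be the set of $y$ with $n_b(y)\ge nq^*(b)/2$ for all $b$. By Hoeffding's inequality, $\bbP_x[Y\notin\calT]\le e^{-n/c}$ for $x\in\calG$.

Let $K$ be a constant, to be fixed in Step 3, and put $g=\gamma-K$. Define
\[
\jmath(x,y)=\log\frac{W^n(y|x)}{q^n(y)},\qquad S(x,y)=\jmath(x,y)-g+\log w(y)\quad\text{for } y\in\calT,
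\]
and set $S=-\infty$ for $y\notin\calT$. For $x\in\calG$, let $Z=\jmath(x,Y)$ under $\bbP_x$, and let $s$ be its standard deviation. We shall verify three properties, with constants that do not depend on $K$.
\begin{itemize}
\item[(P1)] $s=\sqrt{nV(P)}+O(1)$ and $\bbE Z-ts\ge\gamma-O(1)$.
\item[(P2)] $-\log w(Y)\le\frac12|Z-g|+T$, where $T$ is $O(1)$-controlled.
\item[(P3)] For every $y$, $\ \sum_\ell N_\ell e^{-\gamma_\ell}w_\ell(y)/(1+\rho_\ell)\lesssim L$. Here the sum is over blocks and $N_\ell$ is the size of block $\ell$.
\end{itemize}

\emph{Step 3: The three properties imply the theorem.} Let $Y\in\calT$. By (P2), $S\le0$ implies $Z-2T\le\gamma-K$. Fix $K$ so large that (P1) and Lemma~\ref{lem:normal}(c) give
\begin{equation}\label{eq:own}
\bbP_x[S\le0]\le\epsilon-\frac1{c(1+s)}+e^{-n/c}.
\end{equation}
Again by (P2), $0<S\le u$ implies $0<Z-g\le2u+2T$. By Lemma~\ref{lem:normal}(b),
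\[
\bbE_x[e^{-S};S>0]=\int_0^\infty e^{-u}\,\bbP_x[0<S\le u]\,du\lesssim\frac1{1+s}.
\]
So~\eqref{eq:a2} holds with $a_\ell=c\lambda/(1+\sqrt{nV(P)})$. Fix $\lambda>0$ so small that $a_\ell\le1$ and that~\eqref{eq:own} gives $\bbP_x[S\le0]+4a_\ell\le\epsilon$ for large $n$.

To check~\eqref{eq:a1}, fix $y\in\calT$. The posterior $P^n(x)e^{\jmath(x,y)}$ is a product measure, and under it $\jmath(X,y)$ has variance $\gtrsim\rho^2$. In type I this holds because, for some output letter $b$, the function $\imath(\cdot,b)$ is not constant under the posterior given $b$. In the other types, if $\eta>0$, there is a $b$ whose posterior puts mass $\gtrsim\eta$ on a letter with $\delta(a,b)\ne0$ and mass $\gtrsim1$ on $\calS$. In both cases $b$ occurs $\gtrsim n$ times in $y$.

Change measure to the posterior and apply~\eqref{eq:anti} on unit intervals. For every real $u$ this gives
\[
P^n[\jmath(X,y)\ge u]=\bbE_{\rm post}[e^{-\jmath};\,\jmath\ge u]\lesssim\frac{e^{-u}}{1+\rho}.
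\]
Conditioning on $\calG$ costs a factor of at most $2$. Hence a random codeword of the block has $S\ge u$ with probability $\lesssim e^{K-\gamma-u}w(y)/(1+\rho)$. By (P3), condition~\eqref{eq:a1} holds once $L$ is below a small constant.

Finally, $S_{\ell'}(x',y)>0$ implies $W^n(y|x')>e^{g_{\ell'}}q_{\ell'}^n(y)$. The set of such $y$ has $q_{\ell'}^n$-measure at most $e^{-g_{\ell'}}$. The output distribution of block $\ell$ is at most $2q_\ell^n\le e^{O(n^{2/3})}q_{\ell'}^n$. So~\eqref{eq:a3} holds with $\beta=e^{-nC/2}$. There are polynomially many blocks, $N_\ell\ge e^{nC/3}$ and $a_\ell\gtrsim n^{-1/2}$, so~\eqref{eq:a4} holds too. Theorem~\ref{thm:ach} now gives the code.

\emph{Step 4: All cases except the high side of an exotic channel.} Choose the input distributions as follows.
\begin{itemize}
\item Types I and V: $\eta=0$.
\item Type II: let $R=\lceil n^{1/4}\rceil$, and let $P'$ be the point mass at a letter of $\calA_C$ with drift $d\ne0$. Class $i$ gets $R$ blocks of size $\lceil M_i/R\rceil$. The $k$th block has $n\eta=R(R+k)$, for $1\le k\le R$.
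\item Type III: $P'\in\Pi$ uses a letter that is not flat, and $\eta=\sigma^2/(2n)$.
\item Type IV: $P'$ is the point mass at a letter of $\calA_C$ that is not flat, and $\eta=\sigma^2/(2n)$.
\end{itemize}
Put $F(y)=\varphi(y)+K$. The weight is $w=1$ in type I and whenever $V_\epsilon=0$. Otherwise it is
\begin{align}
w&=\Big(1+\frac{|F-\gamma+n\eta d|}R\Big)^{-2}&&\text{in type II},\label{eq:w2}\\
w&=\Big(1+\frac{|F-\gamma|}\sigma\Big)^{-2}\min\Big\{1,\frac{1+|F-nC|}\sigma\Big\}&&\text{in types III, IV and V}.\label{eq:w3}
\end{align}

\emph{Proof of (P1).} Write $Z=\imath(x,Y)-\Gamma$, where
\[
\Gamma=\sum_j\log(1+\eta\psi(Y_j)),\qquad\psi=P'W/q^*-1.
\]
Either $\psi=0$ or $\eta=O(n^{-1/2})$. In the latter case, $x\in\calG$ and $\sum_bq^*(b)\psi(b)=0$ give
\[
\sum_j\bbE\psi(Y_j)=n\eta\sum_bq^*(b)\psi(b)^2+O(\sqrt n)=O(\sqrt n).
\]
In both cases $\Gamma$ therefore has mean $O(1)$ and variance $O(1)$. In particular $\bbE Z=nC+O(1)$.

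On $\calG$ we have $\sqrt{n_a(x)}=\sqrt{nP(a)}+O(1)$. By the triangle inequality,
\[
s=\Big(\sum_an_a(x)V_a\Big)^{1/2}+O(1)=\sqrt{nV(P)}+O(1).
\]
If $V_\epsilon>0$, then $\sqrt{nV(P)}=\sqrt{nV_\epsilon}+O(\eta\sqrt n)$, and $|t|\eta\sqrt n=O(1)$ by the choice of $\eta$. If $V_\epsilon=0$, then $|t|\sqrt{nV(P)}\lesssim|t|\sigma\lesssim1$. This proves (P1).

\emph{Proof of (P2).} Only the weights~\eqref{eq:w2} and~\eqref{eq:w3} need attention. With $\zeta=Z-g$ we have
\begin{equation}\label{eq:F}
F(Y)-\gamma=\zeta-\Delta+\Gamma.
\end{equation}
In type II, $\Delta-n\eta d$ has mean and standard deviation $O(R)$. By~\eqref{eq:F},
\[
-\log w\le2\log(1+|\zeta|)+2\log\big(1+|\Delta-n\eta d|/R\big)+2\log(1+|\Gamma|).
\]
The last two terms are $O(1)$-controlled by Lemma~\ref{lem:normal}(a).

In types III to V, $\Delta$ has mean zero and standard deviation $O(\sigma)$, so the first factor of~\eqref{eq:w3} is handled in the same way. The second factor equals $1$ in type V. In types III and IV, \eqref{eq:F} shows that its negative logarithm is at most
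\[
T_0+\log(1+|\zeta|)+\log(1+|\Gamma|),\qquad T_0=\log^+\frac\sigma{1+|\gamma-nC-\Delta|}.
\]
The variable $T_0$ depends only on the coordinates where $x_j$ is not flat. The other coordinates carry variance $\gtrsim n$, because $\eta\le\frac12$ and $V(P^*)>0$.

A letter that has zero drift and is not flat gives $\delta(a,Y)$ positive variance. The word $x$ contains $\gtrsim\sigma^2$ such letters, so $\Var\Delta\gtrsim\sigma^2$. By~\eqref{eq:anti}, $\bbP[T_0>v]\lesssim e^{-v}$ for $v\ge0$. Hence $T_0$ is $O(1)$-controlled. Since $3\log(1+|\zeta|)\le\frac12|\zeta|+O(1)$, property (P2) follows.

\emph{Proof of (P3).} We treat each side separately. In types I and II we have $\sum_i\mu_i\lesssim\sqrt n\,L$, which settles type I. In type II, the centers of the $R$ weights of one class are $R|d|$ apart, so these weights sum to $O(1)$. As $\rho\ge R$, class $i$ contributes $O(\mu_i/R^2)$, and (P3) follows.

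In types III to V we have $1+\rho\gtrsim\sigma$. If $V_\epsilon=0$, then (P3) is the definition of the load. It remains to show that, when $V_\epsilon>0$,
\begin{equation}\label{eq:alloc}
\sum_i\frac{\mu_i}{\sigma_i}\,w_i\lesssim L\qquad\text{for every real value of } F.
\end{equation}
Put $D=1+|F-nC|$. Group the classes by the power of two $r$ with $r\le\sigma_i<2r$. Within a group, the classes whose levels lie in a given interval of length $r$ have their windows in an interval of length $5r$. Their total $\mu_i$ is therefore at most $5rL$. Summing over such intervals gives two bounds on the contribution of the group to~\eqref{eq:alloc}:
\begin{itemize}
\item it is always $O(L\min\{1,D/r\})$;
\item it is $O(Lr/D)$ if $|F-\gamma_i|\ge D/2$ throughout the group.
\end{itemize}
In types IV and V there is only one group, and we are done.

In type III, the groups with $r\ge D$ contribute $O(L)$ in total, by the first bound. Within a group, $1+|\gamma_i-nC|\asymp n/r^2$. So all but $O(1)$ groups have $1+|\gamma_i-nC|\notin[D/2,2D]$ throughout, which implies $|F-\gamma_i|\ge D/2$. By the second bound, those among them with $r<D$ contribute $O(L)$ in total. Each of the $O(1)$ remaining groups contributes $O(L)$. This proves~\eqref{eq:alloc}.

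\emph{Step 5: The high side of an exotic channel.} Let $J=\lfloor\sqrt n\theta\rfloor$ and $\vartheta=(J+1)/\sqrt n$. Then
\[
\theta\le\vartheta\le\theta+n^{-1/2},\qquad n\vartheta^3=O(1),\qquad n\vartheta\asymp\sigma^2.
\]
Take $f$, $P'$ and $u_0$ from Lemma~\ref{lem:dual}, and put $\eta=u_0\vartheta$. Then $q=q^*(1+\vartheta f)$ and $V(P)=\vartheta G^2$. Use the weight
\[
w(y)=(1+|U(y)-J|)^{-2},\qquad U(y)=\frac1{G^2\sqrt n}\sum_jf(y_j).
\]

Let $x\in\calG$. Every letter with $V_a>0$ has $P(a)=O(\vartheta)$. Hence, by Lemma~\ref{lem:dual},
\begin{align*}
\sum_j\bbE f(Y_j)&=\sum_jV_{x_j}=n\vartheta G^2+O(\sqrt{n\vartheta}),\\
\sum_j\bbE f(Y_j)^2&=nG^2+O(n\vartheta+\sqrt n).
\end{align*}
Expanding $\log(1+\vartheta f)$ to second order gives $\bbE Z=nC-\frac12G^2n\vartheta^2+O(1)$. By~\eqref{eq:varpert}, $s^2=n\vartheta G^2+O(\sqrt{n\vartheta}+n\vartheta^2)$. Since $n\vartheta^2\lesssim\sqrt{n\vartheta}$, we get $s=G\sqrt{n\vartheta}+O(1)$. Thus
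\[
\bbE Z-ts=nC-\tfrac12G^2n\vartheta^2+|t|G\sqrt{n\vartheta}+O(1).
\]
Regard the explicit part of the right side as a function of $\vartheta$. It has value $\gamma$ and derivative zero at $\theta$, and its second derivative is $O(n)$ on $[\theta,\infty)$. This proves (P1).

The variable $U(Y)-J$ has mean and variance $O(1)$, so Lemma~\ref{lem:normal}(a) gives (P2). Finally, $\rho\asymp\sigma$, and $\sum_J(1+|U(y)-J|)^{-2}=O(1)$ for every $y$. This gives (P3) and completes the proof of achievability. \hfill$\square$

\subsection{Converse}

We bound the load of each side separately, using Proposition~\ref{prop:conv} with $g_i=\gamma_i+K$ for a large constant $K$. Throughout, $x\in\calA^n$ is arbitrary and $P_x$ is its empirical distribution. Put
\[
\nu=\sum_j(C-D_{x_j})\ge0.
\]
The number of letters of $x$ outside $\calA_C$ is $O(\nu)$. We drop the class index where no confusion can arise.

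\emph{Step 1: A cost for each input word, when $V_\epsilon>0$.} For $b\in\calB$ put
\[
z_b(y)=\frac{n_b(y)-nq^*(b)}{\sqrt n}.
\]
Given $x$, choose $b$ to maximize $\bbE_x[z_b(Y)]$, and call the maximum $v$. The $z_b$ sum to zero, so $v\ge0$ and $\sqrt n\,\|P_xW-q^*\|_1\le2|\calB|v$.

Hoffman's bound~\cite{Hoffman} states that the distance from a point to a fixed nonempty polyhedron is at most a constant times the largest violation of its defining linear constraints. Within the simplex, $\Pi$ is defined by $PW=q^*$ and $\sum_aP(a)(C-D_a)=0$. So there are a constant $H$ and a distribution $P^\circ\in\Pi$ with
\[
\xi:=\sqrt n\,\|P_x-P^\circ\|_1\le H(v+\nu/\sqrt n).
\]
Define the cost of $x$ as
\[
\chi=\nu+\xi+|t|\sqrt n\,|V(P^\circ)-V_\epsilon|.
\]

Let $Z=\imath(x,Y)-Az_b(Y)$, where $A$ is a constant chosen below, and let $s^2=\Var Z$. Then
\[
\bbE Z=nC-\nu-Av,\qquad\big|s-\sqrt{nV(P_x)}\big|\le A/2.
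\]
On either side, $t\,(V(P^\circ)-V_\epsilon)\ge0$. Since $V_\epsilon>0$,
\begin{align*}
-t\sqrt n\big(\sqrt{V(P_x)}-\sqrt{V_\epsilon}\big)&=-t\sqrt n\,\frac{V(P_x)-V_\epsilon}{\sqrt{V(P_x)}+\sqrt{V_\epsilon}}\\
&\le c_0\xi-c^{-1}|t|\sqrt n\,|V(P^\circ)-V_\epsilon|,
\end{align*}
where $c_0$ does not depend on $A$. Take $A=H(c_0+1)$. For $n\ge4A^2$ we have $Av\ge(c_0+1)\xi-\nu/2$. Therefore
\begin{equation}\label{eq:cost}
\bbE Z-ts\le\gamma+c-\chi/c.
\end{equation}

\emph{Step 2: Types I and II.} Take
\[
q(y)=(q^*)^n(y)\sum_be^{Az_b(y)}.
\]
By Hoeffding's lemma its total mass is at most $|\calB|e^{A^2/8}$. We have $\log(W^n(Y|x)/q(Y))\le Z$ and $s\lesssim\sqrt n$. By~\eqref{eq:cost} and Lemma~\ref{lem:normal}(c), Proposition~\ref{prop:conv} applies with $p_i\gtrsim n^{-1/2}$. It gives $\sum_i\mu_i\lesssim\sqrt n$. An interval that contains a window has length at least $2\sqrt n$, so the load is $O(1)$.

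\emph{Step 3: Types III to V, when $V_\epsilon>0$.} Let $k$ be the number of letters of $x$ that are not flat. We claim that
\begin{equation}\label{eq:k}
k\lesssim\sigma^2(1+\chi).
\end{equation}
In type V these letters lie outside $\calA_C$, so $k\lesssim\nu$. In type IV, $P^\circ$ uses only flat letters, so $k\le\sqrt n\,\xi=\sigma^2\xi$.

In type III, every vertex of $\Pi$ either is supported on $\calS$ or has $|V(\cdot)-V_\epsilon|\gtrsim1$. Also, $V(\cdot)-V_\epsilon$ has constant sign on $\Pi$. Hence $P^\circ(\calA\setminus\calS)\lesssim|V(P^\circ)-V_\epsilon|$, and
\[
k\lesssim\sqrt n\,\xi+n|V(P^\circ)-V_\epsilon|.
\]
Now $\sqrt n\lesssim\sigma^2$ and $n=\sigma^2(1+\sqrt n|t|)$, which gives~\eqref{eq:k}.

The letters of $\calA_C$ have zero drift, so $|\bbE\Delta|\lesssim\nu$. Moreover $\Var\Delta\lesssim k$. By~\eqref{eq:k} and Lemma~\ref{lem:normal}(a), the variable $\log(1+|\Delta|/\sigma)$ is $\tau$-controlled with $\tau\lesssim1+\log(1+\chi)$.

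Fix an interval $I$, with midpoint $u_I$, that contains at least one window. Then $|I|\ge2$. Define
\[
w(u)=\Big(1+\frac{|u-u_I|}{|I|}\Big)^{-2},\qquad
q(y)=(q^*)^n(y)\sum_be^{Az_b(y)}\,w\big(\varphi(y)-Az_b(y)\big).
\]
For each $b$, the measure $(q^*)^ne^{Az_b}$ is at most $e^{A^2/8}$ times an i.i.d.\ probability measure whose marginal tends to $q^*$. Under that measure, $\varphi(Y)-Az_b(Y)$ is a sum of i.i.d.\ bounded terms. The variance of each term tends to $\Var_{q^*}\varphi=V(P^*)>0$. Applying~\eqref{eq:anti} on intervals of length $|I|$ gives
\begin{equation}\label{eq:mass}
q(\calB^n)\lesssim|I|/\sqrt n.
\end{equation}

Now take a class whose window lies in $I$, so that $|\gamma-u_I|\le|I|/2$ and $\sigma\le|I|$. Keep only the term of $q$ with the letter $b$ chosen in Step 1. Since $\varphi(Y)-Az_b(Y)=Z-\Delta$,
\[
\log\frac{W^n(Y|x)}{q(Y)}\le Z-\log w(Z-\Delta)\le Z+\tfrac12|Z-\gamma|+T,
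\]
where $T=c+2\log(1+|\Delta|/\sigma)$. If the left side exceeds $\gamma+K$, then $Z+2T>\gamma+K/2$, whatever the sign of $Z-\gamma$.

By~\eqref{eq:cost}, $\gamma+K/2=\bbE Z-ts+h$ with $h\ge K/2-c+\chi/c$. This lower bound is linear in $\chi$, whereas $\tau$ is logarithmic in $\chi$. So one large constant $K$ makes Lemma~\ref{lem:normal}(c) applicable for every $x$. Proposition~\ref{prop:conv} then holds with $p_i\gtrsim n^{-1/2}$. With~\eqref{eq:mass} it gives $\sum_{i:\,I_i\subset I}\mu_i\lesssim|I|$, as required.

\emph{Step 4: Types III and V, when $V_\epsilon=0$.} Take $q=(q^*)^n$ and $Z=\imath(x,Y)$, so that $\bbE Z=nC-\nu$. It suffices to show that $p_i\gtrsim1/\sigma_i$ is admissible in Proposition~\ref{prop:conv}.

In type V we have $s^2\lesssim\nu$, so $\bbE Z-ts\le nC+c-s^2/c$. Lemma~\ref{lem:normal}(c) applies with $h\gtrsim1+s^2$ and gives $p_i\gtrsim1$.

In type III we are on the low side, and $s\lesssim\sqrt n$. Lemma~\ref{lem:normal}(c) with error probability $\frac12$ gives
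\[
\bbP_x[Z>nC+K]\le\tfrac12-\frac1{c\sqrt n}.
\]
Since $\frac12-\epsilon\gtrsim t$, we may take $p_i\gtrsim t+n^{-1/2}\ge1/\sigma_i$.

\emph{Step 5: Exotic channels.} Fix $J$, and consider the classes of one side with $\lfloor\sqrt n\theta_i\rfloor=J$. On the low side only $J=0$ occurs. Put $\vartheta=(J+1)/\sqrt n$, so that $n\vartheta^3=O(1)$. With $f$ from Lemma~\ref{lem:dual}, take
\[
q(y)=(q^*)^n(y)\exp\Big(\vartheta\sum_jf(y_j)-\tfrac12G^2n\vartheta^2\Big).
\]
Its total mass is $e^{O(n\vartheta^3)}=O(1)$. Again it suffices to show that $p_i\gtrsim1/\sigma_i$ is admissible.

Let $Z=\log(W^n(Y|x)/q(Y))$, $s^2=\Var Z$ and $v=\sum_jV_{x_j}$. The constraints in~\eqref{eq:G} give $\sum_j\bbE f(Y_j)\ge v-O(\nu)$. Hence, for large $n$,
\[
\bbE Z\le nC-\vartheta v+\tfrac12G^2n\vartheta^2.
\]
By~\eqref{eq:varpert}, $s^2\le(1+c\vartheta)v+cn\vartheta^2$. With $\vartheta'=\vartheta/(1+c\vartheta)$, it follows that
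\begin{equation}\label{eq:exo}
\bbE Z\le nC+\tfrac12G^2n\vartheta^2-\vartheta's^2+O(1).
\end{equation}

On the low side, $\vartheta=n^{-1/2}$. Apply Lemma~\ref{lem:normal}(c) with error probability $\frac12$ and
\[
h=nC+K-\bbE Z\gtrsim1+n^{-1/2}s^2\gtrsim n^{-1/4}s.
\]
As in Step 4, we obtain $p_i\gtrsim t+n^{-1/4}\ge1/\sigma_i$.

On the high side, put $s_0=|t|/(2\vartheta')$. Completing the square in~\eqref{eq:exo} gives
\[
\bbE Z-ts\le nC+\tfrac12G^2n\vartheta^2+\frac{t^2}{4\vartheta}-\vartheta'(s-s_0)^2+O(1).
\]
As a function of $\vartheta$, the sum of the first three terms has value $\gamma$ and derivative zero at $\theta$. Its second derivative is at most $3G^2n$ on $[\theta,\infty)$. So this sum is $\gamma+O(1)$, and
\[
h:=\gamma+K-(\bbE Z-ts)\ge K-c+\vartheta'(s-s_0)^2.
\]
We have $s_0\lesssim\sqrt{n\theta}\le\sigma$ and $1/\vartheta'\lesssim\sqrt n\le\sigma^2$. Therefore $s\le s_0+\sqrt{h/\vartheta'}\lesssim\sigma h$ for large $K$. Lemma~\ref{lem:normal}(c) gives $p_i\gtrsim\min\{1,h/s\}\gtrsim1/\sigma_i$. This completes the proof of the converse. \hfill$\square$

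\end{document}
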